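# Resonance-induced Floquet condensates in optical lattices with a modulated parabolic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulating a parabolic trap creates nonlinear resonances for atoms in an optical lattice. Ali, Holthaus, and Meier described the resulting one-atom Floquet states by a Mathieu approximation that is linear in the modulation depth, and anticipated that interacting atoms could be condensed into the lowest of these states. We prove this for the Bose-Hubbard model at high driving frequency, for every modulation depth and resonance order with nonzero effective hopping. If the resonance lies $\rho$ sites from the trap center, there are time-periodic $N$-atom states which solve the Schrödinger equation up to an error of order $Ne^{-c\sqrt\rho}$. The lowest one is a condensate following the classical resonant orbit. For odd resonance order or positive effective hopping, a matched sudden turn-on loads this condensate from a static ground state, and for $1\ll N\ll\rho^3$ the depletion stays small for times $e^{c\sqrt\rho}$. For one atom we also give an explicit error bound at any frequency, and a formula for the dependence of the occupations on the driving phase.

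## I. Introduction

Wave packets in anharmonic potentials usually disperse. A resonant periodic drive can prevent this by locking them to a stable classical orbit [1]. Near such an orbit the Floquet problem reduces approximately to a quantum pendulum [2,3], whose lowest level acts as an effective ground state.

Ali, Holthaus, and Meier [4] applied this idea to one atom in an optical lattice with a modulated parabolic trap. They derived a Mathieu approximation, compared it with numerical spectra, and showed that the phase of a sudden turn-on controls which states are populated. They also forecast that a suitable turn-on would populate only the effective ground state, and so turn a weakly interacting gas into a Floquet condensate. That forecast was left unproved. Related condensates have been studied approximately or numerically in driven double wells [5,6] and for atoms bouncing on a mirror [7]. Stability has been proved on a ring, where a rotating frame removes the drive exactly [8].

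No such frame is available here, and collisions allow the gas to absorb energy. The standard theorems on slow heating [9,10] require bounded local terms, whereas the trap is unbounded and has further resonances at other positions. Floquet-Magnus expansions have recently been extended to unbounded operators [11], but a condensate also requires control of the dependence on the atom number.

In this paper we improve on Ref. [4] in three ways.

1. We obtain a Mathieu description at all modulation depths and resonance orders, with an explicit error bound.
2. We extend it to $N$ interacting atoms, and prove that the effective ground state is a condensate with a stretched-exponential lifetime.
3. We specify a turn-on which populates this state, and bound the depletion under the full many-body evolution.

The last two results concern high driving frequencies. To our knowledge they are the first proofs of this kind for the modulated parabolic lattice.

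Section II introduces the model and the resonant orbit. Section III constructs the near-resonant states, and Sec. IV treats the turn-on. Section V discusses the scope of the results.

## II. The interacting model and its classical counterpart

We set $\hbar=1$ and consider $N$ bosons on an infinite chain. Let $n_i$ be the position of atom $i$, and let $S_i$ shift it one site to the right. The Hamiltonian is

$$
H(t)=\sum_{i=1}^N\big[-J(S_i+S_i^\dagger)+K(t)n_i^2\big]+I,\qquad I=U\sum_{i<i'}\delta_{n_i,n_{i'}},
\tag{1}
$$

with $K(t)=K_0[1+\alpha\sin(\omega t+\phi)]$, $J,K_0>0$, and $U\ge0$. For $N=1$ this is the model of Ref. [4]. We write $T=2\pi/\omega$ and $g=UN$, and denote period averages by a bar.

A single classical atom with quasimomentum $k$ obeys $\dot n=2J\sin k$ and $\dot k=-2K(t)n$. At the position

$$
\rho=\frac{p\omega}{2K_0},\qquad p=1,2,\ldots,
\tag{2}
$$

it crosses the Brillouin zone $p$ times per period. The number $\rho$ need not be an integer; Ref. [4] has $p=1$ and $\rho\approx35$. Put

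$$
x=n-\rho,\qquad \tau=\omega t+\phi+\frac\pi2,\qquad \Theta=p(\tau-\alpha\sin\tau),
\tag{3}
$$

so that $\dot\Theta=2\rho K(t)$. If the excursions of $n$, of order $J/\omega$, are neglected, then $k=k_0-\Theta(t)$. The average of $e^{i\Theta}$ is the Bessel function $\mathcal J_p(p\alpha)$, so the atom drifts with velocity $2J_{\rm eff}\sin k_0$, where

$$
J_{\rm eff}=J\,\mathcal J_p(p\alpha).
\tag{4}
$$

For $J_{\rm eff}>0$ the center of the resonant island is thus the orbit $n\simeq\rho$, $k\simeq-\Theta(t)$.

This suggests the $T$-periodic unitary transformation

$$
G(t)=\prod_i e^{-i(p\tau n_i-a n_i^2)},\qquad a=\frac{\alpha K_0}{\omega}\sin\tau .
\tag{5}
$$

Its quadratic part was used for the nonresonant problem in Ref. [12], and the factor (4) is familiar from tilted lattices [13,14]. Since $G$ commutes with $I$, we obtain exactly

$$
G^\dagger HG-iG^\dagger\dot G=D+I+V(t)-NK_0\rho^2,
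\tag{6}
$$

with $D=K_0\sum_ix_i^2$, $V=\sum_iv_i$, and

$$
v(t)=-J\,e^{i\Theta}S\,e^{-ia(2x+1)}+{\rm h.c.}
\tag{7}
$$

Let $v_0(t)=-Je^{i\Theta}S+{\rm h.c.}$ From $|e^{iy}-1|\le|y|$ it follows that

$$
\|(v-v_0)\psi\|\le\frac{|\alpha|JK_0}{\omega}\big(4\|x\psi\|+2\|\psi\|\big).
\tag{8}
$$

Replacing $v$ by $\bar v_0$ gives a static Bose-Hubbard model whose trap is centered on the resonance,

$$
H_{\rm st}=\sum_ih_i+I,\qquad h=K_0x^2-J_{\rm eff}(S+S^\dagger).
\tag{9}
$$

We denote its bosonic levels by $E_0\le E_1\le\ldots$ The task is to control this replacement for long times.

## III. Construction of near-resonant Floquet states

We repeatedly use a consequence of unitarity. A function which solves the Schrödinger equation up to a residual of norm $\xi$ stays within distance $\xi t$ of the exact solution with the same initial value.

### One atom

In quasimomentum space $S=e^{-ik}$ and $x=i\partial_k-\rho$. Hence $h\chi_j=E_j\chi_j$ is a Mathieu equation with $|q|=4|J_{\rm eff}|/K_0$.

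Let $f$ be the zero-mean solution of $\dot f=-J[e^{i\Theta}-\mathcal J_p(p\alpha)]$, and put $F=fe^{-ik}+{\rm c.c.}$ Then $\dot F=v_0-\bar v_0$. Applying the Cauchy-Schwarz inequality to the Fourier series of $f$ gives $|f|\le\pi J/(\sqrt3\,\omega)$. Therefore $F$ and its $k$-derivatives $F',F''$ are bounded by $b=4J/\omega$.

Define $u_j(t)=Ge^{-iF}\chi_j$ and $\varepsilon_j=E_j-K_0\rho^2$. Using $e^{iF}xe^{-iF}=x+F'$, we find

$$
(H-i\partial_t-\varepsilon_j)u_j=K_0Ge^{-iF}\big(2F'x+iF''+F'^2\big)\chi_j+G(v-v_0)e^{-iF}\chi_j .
\tag{10}
$$

With $s_j=\|x\chi_j\|$, the first term has norm at most $K_0(2bs_j+b+b^2)$. By Eq. (8), the second has norm at most $|\alpha|K_0b(s_j+b+\frac12)$. This proves:

**Result 1.** *For all parameter values, the orthonormal $T$-periodic states $u_j$ satisfy*

$$
\|(H-i\partial_t-\varepsilon_j)u_j\|\le\xi_j:=(2+|\alpha|)K_0\,b\,\big(s_j+b+\tfrac12\big).
\tag{11}
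$$

If $\omega\to\infty$ with all else fixed, then $\xi_j=O(1/\rho)$. If instead $K_0\to0$ at any fixed $J/\omega$ and $J_{\rm eff}\ne0$, the large-$q$ asymptotics [15] give $s_j=O(K_0^{-1/4})$ and a level spacing $2\sqrt{|J_{\rm eff}|K_0}$. The error relative to that spacing is then $O(\rho^{-1/4})$.

The coupling used in Ref. [4] corresponds to replacing $\mathcal J_1(\alpha)$ by $\alpha/2$. This is reasonable at $\alpha=1$, where $\mathcal J_1=0.44$. It fails at $\alpha=5$, where $\mathcal J_1=-0.33$ has the opposite sign.

### Removing the drive for many atoms

We now use $K_0$ as the unit of energy, so that $T=\pi p/\rho$. Fix $p$, $\alpha$, $J$, and an arbitrary bound $g\le g_0$. Assume $J_{\rm eff}>0$; the opposite sign is treated in Sec. IV. Fix also $0<\nu\le\frac12$, put $M=\rho^{1-\nu}$, and let $\rho$ be large. The required size of $\rho$ and the positive constants $C,c$ depend only on these fixed numbers, **never on $N$**. Constants may change from line to line.

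We temporarily replace $D$ by $D_M=\sum_iw(x_i)\le D$, where

$$
w(x)=\begin{cases}x^2,&|x|\le M,\\ 2M|x|-M^2,&|x|>M.\end{cases}
\tag{12}
$$

This potential confines the atoms but has slope at most $2M$. We can then adapt the iterative averaging of Refs. [9,16], with atoms taking the role of lattice sites.

Consider sums $B=\sum B_{X,s}$. Each term acts on a set $X$ of atoms, and is a shift $\prod_{i\in X}S_i^{s_i}$ times a bounded function of their positions. Give it the size $\ell=|X|+\sum_i|s_i|$, and define

$$
\|B\|_\kappa=\max_i\sum_{X\ni i,\,s}e^{\kappa\ell}\sup_t\|B_{X,s}(t)\| .
\tag{13}
$$

The operator norm obeys $\|B\|\le N\|B\|_0$. Moreover $\|V\|_3=2e^6J$ and $\|I\|_3\le e^6g$. Time integrals and derivatives are meant in the strong sense.

Two terms commute unless their sets overlap, and the size of their commutator is at most the sum of their sizes. Commutation with $D_M$ multiplies the norm of a term by at most $2M\ell$. Since $\ell e^{-\delta\ell}\le1/(e\delta)$,

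$$
\|[A,B]\|_{\kappa-\delta}\le\frac4{e\delta}\|A\|_\kappa\|B\|_\kappa,\qquad
\|[A,D_M]\|_{\kappa-\delta}\le\frac{2M}{e\delta}\|A\|_\kappa .
\tag{14}
$$

In the first bound, a factor 2 comes from the commutator, and another from the choice of the term containing atom $i$. Apply these bounds $l\ge1$ times with loss $\delta/l$, and use $l^l\le e^ll!$. With ${\rm ad}_A=[A,\cdot\,]$ this gives

$$
\frac1{l!}\|{\rm ad}_A^lB\|_{\kappa-\delta}\le y^l\|B\|_\kappa,\qquad y=\frac{4\|A\|_\kappa}{\delta}.
\tag{15}
$$

The same holds for $B=D_M$, with $\|B\|_\kappa$ replaced by $M/2$.

Suppose that after $j$ steps the Hamiltonian is $D_M+Z_j+R_j(t)$, with $Z_j$ static and $\bar R_j=0$. Initially $Z_0=I+\bar V$ and $R_0=V-\bar V$. The operator

$$
A_j(t)=\frac1T\int_0^T\Big(t'-\frac T2\Big)R_j(t+t')\,dt'
\tag{16}
$$

satisfies $\dot A_j=R_j$, $\bar A_j=0$, and $\|A_j\|_\kappa\le T\|R_j\|_\kappa/4$. Transforming with $e^{-iA_j}$ yields $D_M+Z_j+\Gamma_j$, where

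$$
\Gamma_j=\sum_{l\ge1}\frac{(i\,{\rm ad}_{A_j})^l}{l!}\Big(D_M+Z_j+\frac l{l+1}R_j\Big).
\tag{17}
$$

We set $Z_{j+1}=Z_j+\bar\Gamma_j$ and $R_{j+1}=\Gamma_j-\bar\Gamma_j$.

Put $\Lambda=M+e^6(g+10J)$ and $m=\lfloor1/(8T\Lambda)\rfloor$, so that $m\ge c\rho^\nu$. Start at $\kappa_0=3$, and take the losses $\delta_0=1$ and $\delta_1=\cdots=\delta_m=1/m$, ending at $\kappa_{m+1}=1$. Write $r_j=\|R_j\|_{\kappa_j}$, so that $r_0\le4e^6J$.

Assume inductively that $M/2+\|Z_j\|_{\kappa_j}+r_j\le\Lambda$. Then $y\le Tr_j/\delta_j\le1/8$, and Eq. (15) gives

$$
r_{j+1}\le4y\Lambda\le\frac{4T\Lambda}{\delta_j}r_j,\qquad
\|\bar\Gamma_j\|_{\kappa_{j+1}}\le\frac{yr_j}2+2y^2\Lambda\le\frac{Tr_j^2}{\delta_j}.
\tag{18}
$$

The second bound uses that $[A_j,D_M+Z_j]$ has zero mean. Thus $r_1\le r_0/(2m)$ and $r_{j+1}\le r_j/2$. The static corrections sum to at most $2Tr_0^2\le r_0$, which closes the induction.

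With $Y(t)=e^{-iA_0}\cdots e^{-iA_m}$ we have obtained

$$
Y^\dagger(D_M+I+V)Y-iY^\dagger\dot Y=H_*+R(t),\qquad H_*=D_M+I+\bar V+W,
\tag{19}
$$

where $W$ is static and

$$
\|W\|_1+\sum_j\|A_j\|_1\le\frac C\rho,\qquad \|R\|_1\le Ce^{-c\rho^\nu}.
\tag{20}
$$

Every step preserves permutation symmetry and the relation $B_{X,s}^\dagger=B_{X,-s}$.

### Restoring the parabolic trap

The operator $H_*$ has discrete spectrum. Let $\Phi_j$ be its bosonic eigenstates, with energies $E_{*0}\le E_{*1}\le\ldots$ Let $\mathcal L$ be the span of those with $E_{*j}\le E_{*0}+M^2/4$. We show that atoms in these states almost never reach $|x|>M$.

Split $H_*=w(x_1)+Z'+H'$, where $Z'$ collects the terms with $1\in X$, and $H'$ acts on the other atoms. Put $z=\|I+\bar V+W\|_1\le C$. Let $E'$ and $\Xi$ be the bosonic ground energy and a ground state of $H'$, with $E'=0$ if $N=1$. We first claim that

$$
E_{*0}\le E'+C.
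\tag{21}
$$

This is immediate for $N=1$. Otherwise, placing all atoms on the site nearest to $\rho$ gives $E'\le(N-1)(z+\frac14)$, and hence $\langle w(x_2)\rangle_\Xi\le2z+\frac14$. By Markov's inequality, some site $n_0$ with $w\le C$ is occupied by atom 2 with probability $\pi_0\ge c$.

Let $\Xi'=|n_0\rangle\otimes\Xi$, and let $\Pi$ be the symmetrizing projector. Then $\|\Pi\Xi'\|^2=[1+(N-1)\pi_0]/N\ge c$, while $\|(H_*-E')\Xi'\|\le C$. Since $\Pi$ commutes with $H_*$, a bosonic level lies within $C$ of $E'$. This proves Eq. (21).

Next we use an imaginary-time estimate in the spirit of Ref. [17]. Put $w_1=w(x_1)$ and $\beta=1/(2M)$. For normalized $\Psi\in\mathcal L$ and $0\le\lambda\le\beta$, define

$$
\Psi_\lambda=e^{\lambda w_1}e^{(\beta-\lambda)(H_*-E')}\Psi .
$$

It is symmetric in atoms $2,\ldots,N$, and satisfies

$$
\partial_\lambda\Psi_\lambda=-\big[H'-E'+e^{\lambda w_1}Z'e^{-\lambda w_1}\big]\Psi_\lambda .
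$$

Here $H'-E'\ge0$. Conjugation enlarges each term of $Z'$ by at most $e^{|s_1|}$, so the last operator has norm at most $z$. Therefore $\|\Psi_\beta\|\le e^{\beta z}\|\Psi_0\|$, and Eq. (21) bounds this by $Ce^{M/8}$. To avoid questions of domain, one may first cap the weight $w_1$ at a finite value, which only adds a nonnegative term to the bracket, and then remove the cap.

The same differentiation shows that $e^{-iA_j}$ enlarges the weighted norm by at most $e^{\|A_j\|_1}$, because the terms with $1\notin X$ form a Hermitian operator commuting with $w_1$. Hence

$$
\|e^{w_1/2M}\Psi\|+\|e^{w_1/2M}Y\Psi\|\le Ce^{M/8}.
\tag{22}
$$

For $|x|>M$ we have $x^2-w=(|x|-M)^2\le e^{|x|-M}=e^{-M/2}e^{w/2M}$. Consequently

$$
\|(D-D_M)\Psi\|+\|(D-D_M)Y\Psi\|\le CNe^{-3M/8}.
\tag{23}
$$

Combine Eqs. (6), (19), (20), and (23), and note that $M\ge\rho^\nu$. For the original Hamiltonian and every normalized $\Psi\in\mathcal L$,

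$$
\big\|(H-i\partial_t)\,GYe^{-i(H_*-N\rho^2)t}\Psi\big\|\le CNe^{-c\rho^\nu}.
\tag{24}
$$

### Condensation

Let $\varphi>0$ minimize the Gross-Pitaevskii energy $\langle\varphi,h\varphi\rangle+\frac g2\sum_n\varphi_n^4$ among normalized orbitals, and call the minimum $\mathcal E$. Being positive, $\varphi$ is the ground state of $h+g\varphi^2$.

The gap $\gamma$ of this operator satisfies $\gamma\ge c$. Otherwise, take a sequence of parameters with $\gamma\to0$. The two lowest eigenvectors have bounded $\|x\psi\|$. After a lattice translation, a subsequence therefore converges to two orthonormal solutions of one three-term recurrence. Their Wronskian is constant and vanishes at infinity, so they are proportional, a contradiction.

Put $P_i=|\varphi\rangle\langle\varphi|_i$ and $Q_i=1-P_i$. The depletion of a normalized bosonic state is $d=\|Q_1\Psi\|^2$. Let $\hat N_n$ be the occupation of site $n$. Completing the square as in Ref. [18], we insert $\sum_n(\hat N_n-N\varphi_n^2)^2\ge0$ into $I=\frac U2\sum_n\hat N_n^2-\frac g2$. This gives

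$$
H_{\rm st}\ge N\mathcal E-\frac g2+\gamma\sum_iQ_i,\qquad E_0\le\langle H_{\rm st}\rangle_{\varphi^{\otimes N}}\le N\mathcal E .
\tag{25}
$$

Now write $H_*=H_{\rm st}+H_1-(D-D_M)$, where $H_1=\sum_i(\bar v-\bar v_0)_i+W$. Let $e_0$ be the mean of $H_1$ in $\varphi^{\otimes N}$. For an operator $B$ acting on the atoms in $X$, put $P_X=\prod_{i\in X}P_i$ and $Q_X=1-P_X$. Then $\|Q_X\Psi\|^2\le|X|d$, and

$$
\langle B\rangle_\Psi-\langle B\rangle_{\varphi^{\otimes N}}
=\langle Q_X\Psi,B\Psi\rangle+\langle B^\dagger P_X\Psi,Q_X\Psi\rangle-\|Q_X\Psi\|^2\langle B\rangle_{\varphi^{\otimes N}} .
$$

For a term of $W$ this is at most $3\|B\|\sqrt{|X|d}$ in modulus. For $\bar v-\bar v_0$ we use Eq. (8). Summing over all terms gives

$$
|\langle H_1\rangle_\Psi-e_0|\le\frac{CN\sqrt d}{\rho}\qquad\text{whenever }\|x_1\Psi\|\le C .
\tag{26}
$$

The condition holds if $\langle H_{\rm st}\rangle\le CN$. By Eq. (23), it also holds if $\Psi\in\mathcal L$ and $\langle H_*\rangle\le CN$.

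Define $\eta=g+N/\rho^2$. For states of the latter kind, Eqs. (23), (25), and (26) yield

$$
\langle H_*\rangle_\Psi\ge N\mathcal E+e_0+\frac\gamma2Nd-C\eta .
\tag{27}
$$

The trial state $\varphi^{\otimes N}$ gives $E_{*0}\le N\mathcal E+e_0$. Therefore

$$
E_{*0}\ge N\mathcal E+e_0-C\eta,\qquad Nd\le C\big(\langle H_*\rangle_\Psi-E_{*0}+\eta\big).
\tag{28}
$$

The factor $Y$ changes $\sqrt d$ by at most $C/\rho$, because $\|[Q_1,A_j]\|\le2\|A_j\|_1$. The factor $G$ maps $\varphi$ to the periodic orbital $\varphi(t)=e^{-i(p\tau n-an^2)}\varphi$.

Finally, let $N\le\rho^2$, and consider a level with $E_j-E_0$ below a fixed constant. On the span of the first $j+1$ eigenstates of $H_{\rm st}$, Eq. (25) gives $d\le C/N$. Equation (26) and the min-max principle then imply $E_{*j}\le E_j+e_0+C\sqrt N/\rho$.

By Eq. (28), the first $j+1$ eigenstates of $H_*$ thus lie in $\mathcal L$, and $d\le C/N$ on their span. On that span Eqs. (23) and (26) give $\langle H_{\rm st}\rangle\le E_{*j}-e_0+C\sqrt N/\rho$, and min-max yields the reverse inequality. We have proved:

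**Result 2.** *Let $u_j^N(t)=G(t)Y(t)\Phi_j$, with $\Phi_j\in\mathcal L$.*

*(a) These orthonormal $T$-periodic states satisfy*

$$
\big\|\big(H-i\partial_t-E_{*j}+N\rho^2\big)u_j^N\big\|\le CNe^{-c\rho^\nu}.
\tag{29}
$$

*(b) For every $N$ and $t$, the fraction of atoms of $u_0^N(t)$ outside the orbital $\varphi(t)$ is at most $C(g/N+\rho^{-2})$.*

*(c) For $N\le\rho^2$ and bounded $E_j-E_0$, one has $|E_{*j}-E_j-e_0|\le C\sqrt N/\rho$, where $C$ also depends on that bound.*

With $\nu=\frac12$, the condensate thus persists for times $e^{c\sqrt\rho}$, even for atom numbers as large as $e^{c\sqrt\rho}$, after a decrease of $c$. Its orbital is localized at $n\simeq\rho$ and obeys

$$
\langle e^{ik}\rangle_{\varphi(t)}=e^{-i\Theta(t)}\sum_n\varphi_n\varphi_{n+1}+O(1/\rho),
$$

so it follows the classical orbit of Sec. II. Part (c) identifies the interacting counterpart of the Mathieu hierarchy as the spectrum of the static model (9).

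## IV. Population of the Floquet condensate by a sudden turn-on

Consider first one atom in the state $\psi$ when the drive starts at $t=0$. The moduli of the amplitudes $c_j=\langle u_j(0)|\psi\rangle$ subsequently change by at most $\xi_jt$. Since $G^\dagger=e^{i\Theta n}e^{-ia(x^2-\rho^2)}$ and $|F|\le b$,

$$
\Big||c_j|-\big|\langle\chi_j|e^{i\vartheta n}|\psi\rangle\big|\Big|\le b+\frac{|\alpha|K_0}{\omega}\|x^2\psi\|,\qquad
\vartheta=p\Big(\phi+\frac\pi2-\alpha\cos\phi\Big).
\tag{30}
$$

The driving phase therefore acts as a momentum kick $\vartheta$. For $p=1$, the choice $\phi=-\pi/2$ leaves a resting packet at the center of the island, whereas $\phi=+\pi/2$ moves it to the hyperbolic point. This agrees with Figs. 6–8 of Ref. [4].

For $\psi=\chi_0$, the squared overlap with $\chi_0$ in Eq. (30) is at least $1-\vartheta^2s_0^2$. At $\alpha=1$, a small phase error $\Delta\phi$ around $-\pi/2$ gives $\vartheta\simeq p\,\Delta\phi^3/6$. The resulting loss is then only of sixth order in $\Delta\phi$.

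For interacting atoms we use the following protocol.

1. Prepare the ground state $\Psi_{\rm st}$ of the static model (9), with the trap centered at $\rho$ and hopping $J_{\rm eff}$.
2. At $t=0$, move the trap center to $n=0$, raise the hopping to $J$, and start the modulation with $\phi=-\pi/2$.

A trap displacement followed by modulation was considered for noninteracting packets in Ref. [19]. The additional ingredient here is the matching of the initial state to $J_{\rm eff}$.

Since $G(0)=1$, the initial state in the frame of $H_*$ is $\Psi_Y=Y(0)^\dagger\Psi_{\rm st}$. It is the end point of the path $\partial_\lambda\Psi^\lambda=iA(\lambda)\Psi^\lambda$ starting at $\Psi_{\rm st}$, where $A(\lambda)=A_j(0)$ for $j\le\lambda<j+1$. Commutators with $H_{\rm st}$ have zero mean in $\Psi_{\rm st}$, so the energy changes only at second order:

$$
\langle H_{\rm st}\rangle_{\Psi_Y}-E_0=-\int_0^{m+1}\!d\lambda\int_0^\lambda\!d\lambda'\,
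\big\langle[[H_{\rm st},A(\lambda)],A(\lambda')]\big\rangle_{\Psi^{\lambda'}} .
\tag{31}
$$

Abbreviate the two generators by $A$ and $A'$. By Eq. (14), the hopping and interaction terms contribute at most $CN\|A\|_1\|A'\|_1$ to the integrand. For the trap,

$$
[D,A]=\sum_i\big(2A^{(i)}x_i+\tilde A^{(i)}\big),\qquad A^{(i)}=\sum_{X,s}s_iA_{X,s},\qquad \tilde A^{(i)}=\sum_{X,s}s_i^2A_{X,s}.
$$

Both operators contain only terms involving atom $i$. Their norms are thus at most $C\|A\|_1$, and their commutators with $A'$ have norms at most $C\|A\|_1\|A'\|_1$.

Moreover $\|[x_i,A']\|\le\|A'\|_1$, which also shows that $\|x_1\Psi^\lambda\|\le C$ along the path. The trap contribution is therefore bounded by $CN\|A\|_1\|A'\|_1$ as well.

By Eq. (20), the expression (31) is at most $CN/\rho^2$. Equation (25) now gives $Nd(\Psi_Y)\le C\eta$, and Eqs. (26) and (28) give

$$
\langle H_*\rangle_{\Psi_Y}\le E_{*0}+C\eta .
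\tag{32}
$$

The weight of $\Psi_Y$ outside $\mathcal L$ is consequently at most $C\eta/M^2$. We may assume that this number is small, since otherwise the bound (33) below is trivial. In particular $N\le C\rho^4$.

Let $\Psi_{\mathcal L}$ be the normalized projection of $\Psi_Y$ onto $\mathcal L$. It lies within $C\sqrt\eta/M$ of $\Psi_Y$. It also obeys Eq. (32), because discarding the higher levels cannot raise the mean energy. That mean energy is conserved under $e^{-iH_*t}$, so Eq. (28) bounds the depletion of $e^{-iH_*t}\Psi_{\mathcal L}$ by $C\eta/N$ at all times.

By Eq. (24), the exact solution $\Psi(t)$ stays within

$$
C\sqrt\eta/M+CNt\,e^{-c\rho^\nu}
$$

of $GYe^{-i(H_*-N\rho^2)t}\Psi_{\mathcal L}$. For $t\le e^{c\rho^\nu/2}$, the second term is below $C/\rho$. The triangle inequality for $\sqrt d$ then bounds the depletion of $\Psi(t)$ by $C(\eta/N+\eta/M^2)$.

For $N\le\rho^2$ we can say more. Put $\Delta=\min(E_1-E_0,1)$. By Eq. (31) and the proof of Result 2(c), both $\Psi_Y$ and $\Phi_0$ have mean static energy at most $E_0+C\sqrt N/\rho$. Each therefore has weight at most $C\sqrt N/(\rho\Delta)$ outside $\Psi_{\rm st}$. This bounds their mutual overlap from below, and Eq. (29) propagates the bound in time. We arrive at:

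**Result 3.** *Let $\Psi(t)$ evolve under the Hamiltonian (1) after the protocol above. For every $N$ and all $0\le t\le e^{c\rho^\nu}$, the fraction of atoms outside $\varphi(t)$ obeys*

$$
d(t)\le C\Big(\frac gN+\frac1{\rho^2}\Big)\Big(1+\frac N{\rho^{2-2\nu}}\Big).
\tag{33}
$$

*If $N\le\rho^2$, then during the same time*

$$
\big|\langle u_0^N(t)|\Psi(t)\rangle\big|^2\ge1-\frac{C\sqrt N}{\rho\,\Delta}.
\tag{34}
$$

Equation (25) gives $E_1-E_0\ge\gamma-g/2$, so $\Delta$ is bounded below independently of $N$ for sufficiently weak interactions. For $N\ll\rho^2$ the turn-on then populates a single many-body state with probability tending to one. This is the exclusive population forecast in Ref. [4].

The depletion remains small over a wider range, $1\ll N\ll\rho^{4-2\nu}$. At $\nu=\frac12$ this means $N\ll\rho^3$, with a lifetime of at least $e^{c\sqrt\rho}$.

If $J_{\rm eff}<0$, the substitution $\psi_n\to(-1)^n\psi_n$ reverses the sign of the hopping, and Result 2 holds with a staggered orbital. For odd $p$, the operator $G$ at $\tau=\pi$ is exactly this substitution. Result 3 then holds for initial hopping $|J_{\rm eff}|$ and $\phi=+\pi/2$. In particular, for $p=1$ the two phases exchange their roles when $\alpha$ passes the first zero of $\mathcal J_1$, near $3.83$.

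## V. Conclusion

At high driving frequency, a resonance of the modulated parabolic lattice hosts the low-energy states of a static trapped Bose-Hubbard model with hopping $J\mathcal J_p(p\alpha)$. The lowest state is a condensate that follows the classical resonant orbit, and a matched sudden turn-on populates it. It survives collisions for at least a time exponential in $\sqrt{\hbar\omega/K_0}$. These statements hold on the infinite chain, without a rotating-wave or mean-field approximation.

The results have definite limits. They concern the single-band model. The constructed states are approximate Floquet states localized in one wing of the trap, and the preparation is proved for fewer atoms than the existence of the condensate. The constants are not optimized and do not certify the particular numerical parameters of Ref. [4].

Results 2 and 3 also require $J\ll\hbar\omega$; only Result 1 covers $J\sim\hbar\omega$. In that regime a pair of condensate atoms can absorb a drive quantum, which causes parametric instabilities in tilted lattices [14]. Whether the discrete spectrum of the island can suppress this process for comparably long times remains open.

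## References

[1] A. Buchleitner, D. Delande, and J. Zakrzewski, Non-dispersive wave packets in periodically driven quantum systems, Phys. Rep. **368**, 409 (2002).

[2] G. P. Berman and G. M. Zaslavsky, Theory of quantum nonlinear resonance, Phys. Lett. A **61**, 295 (1977).

[3] M. Holthaus, On the classical-quantum correspondence for periodically time dependent systems, Chaos Solitons Fractals **5**, 1143 (1995).

[4] U. Ali, M. Holthaus, and T. Meier, Floquet dynamics of ultracold atoms in optical lattices with a parametrically modulated trapping potential, New J. Phys. **26**, 123016 (2024); arXiv:2405.02125.

[5] B. Gertjerenken and M. Holthaus, Trojan quasiparticles, New J. Phys. **16**, 093009 (2014).

[6] C. Heinisch and M. Holthaus, Adiabatic preparation of Floquet condensates, arXiv:1605.08199.

[7] J. Wang, P. Hannaford, and B. J. Dalton, Many-body effects and quantum fluctuations for discrete time crystals in Bose-Einstein condensates, arXiv:2011.14783.

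[8] K. Giergiel, J. Wang, B. J. Dalton, P. Hannaford, and K. Sacha, Discrete time crystals with absolute stability, arXiv:2305.08925.

[9] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems, Commun. Math. Phys. **354**, 809 (2017).

[10] T. Kuwahara, T. Mori, and K. Saito, Floquet-Magnus theory and generic transient dynamics in periodically driven many-body quantum systems, Ann. Phys. (N.Y.) **367**, 96 (2016).

[11] D. Burgarth, R. Hillier, D. Lonigro, and L. Richter, The Floquet-Magnus expansion of unbounded operators, arXiv:2605.23734.

[12] N. Mann, M. Reza Bakhtiari, F. Massel, A. Pelster, and M. Thorwart, Driven Bose-Hubbard model with a parametrically modulated harmonic trap, Phys. Rev. A **95**, 043604 (2017).

[13] A. Eckardt, Atomic quantum gases in periodically driven optical lattices, Rev. Mod. Phys. **89**, 011004 (2017).

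[14] S. Lellouch and N. Goldman, Parametric instabilities in resonantly-driven Bose-Einstein condensates, arXiv:1711.08832.

[15] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, New York, 1972), Chap. 20.

[16] A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, J. Appl. Math. Mech. **48**, 133 (1984).

[17] I. Arad, T. Kuwahara, and Z. Landau, Connecting global and local energy distributions in quantum spin models on a lattice, J. Stat. Mech. (2016) 033301.

[18] P. Grech and R. Seiringer, The excitation spectrum for weakly interacting bosons in a trap, Commun. Math. Phys. **322**, 559 (2013).

[19] U. Ali and T. Meier, Super-Bloch oscillations with parametric modulation of a parabolic trap, arXiv:2204.12134.
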